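\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Eest}{\mathcal E_{\mathrm{est}}}
\newcommand{\Ereg}{\mathcal E_{\mathrm{reg}}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\KL}{\mathrm{KL}}

\title{Tight Regret Rates for Persuading Privately Informed Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender who discloses information strategically often faces a receiver with a second source of information. \citet{VT26} showed that a sender who does not know this source can learn to persuade a binary-action receiver with regret $\widetilde O(T^{3/4})$, under a margin assumption, and asked whether this rate is tight. We determine the optimal dependence on the horizon $T$. With $n$ states and $m$ private signals, we obtain regret $\widetilde O(mn^{1/3}T^{2/3})$, with no margin assumption and no dependence on the prior. The exponent $2/3$ is optimal among bounds polynomial in $n$ and $m$. For fixed $n\ge4$ and $m\ge9$, we show that the minimax regret is $\widetilde\Theta(\min\{T^{2/3},\kappa^{1/4}T^{5/8}\})$, where $\kappa$ is the ratio of the receiver's largest and smallest utility gaps. The algorithms rest on a search path that meets every private signal where it is most visible, and on a perturbation that resolves all near-ties in the sender's favor at once.
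\end{abstract}

\section{Introduction}

In Bayesian persuasion \citep{KG11}, a sender commits to a rule for disclosing the state of the world, and a receiver acts on what is disclosed. The best rule depends on what else the receiver knows. A dealer who describes a used car, for example, addresses buyers who may have ordered an independent inspection. The dealer never sees the report and does not know how reliable it is, so its effect has to be inferred from sales.

\citet{VT26} formulated this as an online learning problem. There are $n$ states and two actions, and the receiver privately observes one of $m$ signals, drawn from a fixed scheme that the sender does not know. They proved the regret bound
\begin{equation}\label{eq:old}
\widetilde O\Big(\big(\kappa^2m^3n^7/\mu_{\min}\big)^{1/4}\,T^{3/4}\Big),
\end{equation}
where $\mu_{\min}$ is the smallest prior probability and $\kappa$ is the ratio of the largest to the smallest gap between the receiver's two utilities. Their result assumes that every cell of the receiver's best-response partition contains a belief with margin $\gamma_{\min}$, for a known $\gamma_{\min}>0$. To our knowledge, \eqref{eq:old} is the best bound available, and no lower bound has been published for this model.

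\paragraph{Contributions.}
We settle the dependence of the regret on $T$, up to logarithmic factors.
\begin{enumerate}
\item We give an algorithm with regret $\widetilde O(mn^{1/3}T^{2/3})$ (Theorem~\ref{thm:main}). It needs no margin assumption. The bound is free of $\mu_{\min}$ and only logarithmic in $\kappa$. It equals $T(m^3n/T)^{1/3}$ up to logarithms, so it improves on \eqref{eq:old} whenever \eqref{eq:old} is below $T$.
\item For $\kappa\le T^{1/6}$, we give an adaptive algorithm with regret $(m+2)^{O(n)}\,\widetilde O(\kappa^{1/4}T^{5/8})$ (Theorem~\ref{thm:fixed}).
\item We show that both rates are tight (Theorem~\ref{thm:lower}). Four states and nine signals already force regret $\Omega(\min\{T^{2/3},\kappa^{1/4}T^{5/8}\})$, so $\sqrt T$ is unattainable. No exponent below $2/3$ is possible with a coefficient polynomial in $n,m,\kappa,1/\mu_{\min}$ and $1/\gamma_{\min}$.
\end{enumerate}
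Like \eqref{eq:old}, our upper bounds are information-theoretic. We also observe that the offline problem is APX-hard with two actions, which answers a second question of \citet{VT26}.

\paragraph{Related Work.}
Persuasion of a receiver whose private information has a known distribution is studied by \citet{KMZL17} and, computationally, by \citet{H24}. Online models have treated unknown receiver types \citep{C20}, unknown priors and utilities \citep{B24,LL26}, and unknown updating biases \citep{P26}. In these online models the receiver has no outside signal about the state. For general Bayesian Stackelberg games with unknown types, action feedback does not permit sublinear regret \citep{Bo26}.

The closest work is \citet{VT26}. We take three ideas from it: searching along lines on which the receiver's response is monotone, locating jumps by recursive bisection, and learning the direction of a likelihood vector separately from its size. Our search path, commitment rule, adaptive algorithm and lower bounds have no counterpart there or replace the corresponding steps.

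Our perturbation adapts to persuasion the device of mixing a contract with the principal's reward \citep{DRT21,Z23}. For one-dimensional rewards with finitely many monotone jumps, $\sqrt T$ regret is possible \citep{CCP19,B25}. Like the latter paper, our adaptive algorithm looks for ever smaller jumps among ever better decisions, and its invariant bounds estimation error in terms of suboptimality, as in \citet{A14}. The lower bounds use the change-of-measure method of \citet{A02}. The fact that costly information leads to $T^{2/3}$ regret is familiar from partial monitoring \citep{CLS06}.

\section{Preliminaries}

\paragraph{Notation.}
Vectors are indexed by states. Their products, quotients, absolute values, minima and inequalities are coordinatewise. We write $\one$ for the all-ones vector, $\one_\theta$ for a coordinate vector, and $t_+=\max\{t,0\}$. The symbols $O$ and $\Omega$ hide absolute constants. A tilde also hides powers of $\log(nm\kappa T)$.

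\subsection{Persuasion with a Privately Informed Receiver}

We use the model of \citet{VT26}. A state $\theta\in\Theta$ is drawn from a prior $\mu_0$, and the receiver either \emph{rejects} ($a_0$) or \emph{accepts} ($a_1$). The utilities $u$ of the sender and $u^R$ of the receiver take values in $[0,1]$. The receiver observes a \emph{signal} $r\in S^R$ drawn from $\phi^R(\cdot\mid\theta)$, conditionally independently of what the sender reveals. Let $n=|\Theta|$ and $m=|S^R|$. Let $d_{\min}$ and $d_{\max}$ be the extreme values of $|u^R(a_1,\theta)-u^R(a_0,\theta)|$. We keep only one of their assumptions.

\begin{assumption}\label{as}
$d_{\min}>0$.
\end{assumption}

Put $\kappa=d_{\max}/d_{\min}$ and
\[
d=\frac{u^R(a_1,\cdot)-u^R(a_0,\cdot)}{d_{\max}},\qquad g=u(a_1,\cdot)-u(a_0,\cdot),\qquad q_r=\mu_0\,\phi^R(r\mid\cdot).
\]
Then $1/\kappa\le|d|\le1$, $|g|\le1$ and $\sum_rq_r=\mu_0$. Let $\Theta_0=\{d<0\}$ and $\Theta_1=\{d>0\}$. Ignoring signals of probability zero, write $q_r=\pi_r\nu_r$, where $\pi_r=\norm{q_r}_1$ and $\nu_r$ is the \emph{belief} induced by $r$ alone.

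We identify a scheme $\phi$ of the sender with the finite family of vectors $x_s=\phi(s\mid\cdot)\ge0$, which sum to $\one$. We call these vectors \emph{messages}. After message $x$ and signal $r$, the receiver's posterior is proportional to $q_rx$. Define
\[
D_r(x)=\ip{q_r}{dx},\qquad G_r(x)=\ip{q_r}{gx}.
\]
Ties go to the action the sender prefers, and to rejection if the sender is also indifferent. The acceptance indicator $y_r(x)$ therefore equals $1$ exactly when $(D_r(x),G_r(x))$ is lexicographically positive. The sender's value is $V(\phi)=\sum_sv(x_s)$, where
\begin{equation}\label{eq:v}
v(x)=\ip{c(x)}{x},\qquad c(x)=\mu_0u(a_0,\cdot)+g\sum_ry_r(x)q_r,\qquad 0\le c(x)\le\mu_0 .
\end{equation}
Let $V^*=\max_\phi V(\phi)$ and $\Delta(\phi)=V^*-V(\phi)$.

A \emph{partial scheme} is a family of messages with $\sum_sx_s\le\one$, and $V$ and $\Delta$ are defined for it by the same formulas. The sender plays it by adding the message $\one-\sum_sx_s$, which cannot lower the value.

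\subsection{Learning Problem}

The sender knows $\mu_0,u,u^R,m$ and $T$, but not $\phi^R$. In round $t$ it chooses a scheme $\phi_t$ and then observes a fresh state, the message sent and the action taken. Its regret is $R_T=\E\sum_{t\le T}\Delta(\phi_t)$. Every algorithm stops after round $T$, even in the middle of a subroutine.

Let $N$ be the least power of two with $N\ge100nm\kappa T$, and set
\[
L=\log_2N,\qquad \epsilon_h=N^{-5},\qquad h=N^{-12},\qquad \delta=N^{-18}.
\]

\section{The Geometry of Near-Ties}

Say that $r$ \emph{switches} on a segment $[a,b]$ if $y_r(a)\ne y_r(b)$. The sets $\{y_r=0\}$ and $\{y_r=1\}$ are convex, so $y_r$ changes at most once along any segment.

The hyperplanes $\{D_r=0\}$ may bound arbitrarily thin cells, and an optimal message may lie in one of them. The sender nevertheless has a safe direction in which to move, and this direction does not depend on $\phi^R$. For $0\le\lambda\le1/(2\kappa)$, define the \emph{tilt} $x^\lambda=x(\one+\lambda g/d)$. Then
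\begin{equation}\label{eq:tilt}
|x^\lambda-x|\le\kappa\lambda x,\qquad D_r(x^\lambda)=D_r(x)+\lambda G_r(x)\quad\text{for every }r.
\end{equation}
Thus every signal is pushed toward the action that the sender prefers after it. For $\lambda>0$, define the smoothed value $V_\lambda(\phi)=\sum_sv_\lambda(x_s)$ by
\[
v_\lambda(x)=\ip{\mu_0u(a_0,\cdot)}{x}+\frac1\lambda\sum_r\big[D_r(x^\lambda)_+-D_r(x)_+\big].
\]

\begin{lemma}\label{lem:tilt}
For $0<\lambda\le1/(2\kappa)$ and $x,x'\ge0$,
\[
v(x)\le v_\lambda(x)\le\frac{v(x^\lambda)}{1-\kappa\lambda},\qquad |v_\lambda(x)-v_\lambda(x')|\le\frac3\lambda\norm{x-x'}_\infty .
\]
For any scheme $\phi$, the messages $x_s^\lambda/(1+\kappa\lambda)$ form a partial scheme $\phi^\lambda$ with $V(\phi^\lambda)\ge(1-2\kappa\lambda)V_\lambda(\phi)$.
\end{lemma}

\section{Learning to Persuade with Polynomial Dependence on the Game}

Two obstacles stand between \eqref{eq:old} and our first bound. The \textbf{first} is that $V$ is discontinuous, which is why a margin was assumed. We maximize an estimate of $V_\lambda$ instead and tilt the result. The \textbf{second} is that a signal may switch only at messages that are rarely sent together with it, so that its jump is hard to see. We choose a path on which the size of each jump controls the signal's effect on \emph{every} scheme. A signal that is hard to see on this path can be ignored.

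\begin{algorithm}[ht]
\caption{\textsc{Explore-and-Tilt}}\label{alg:main}
\begin{algorithmic}[1]
\State $\tau\gets(nL^2/T)^{1/3}$
\For{each segment $[a,b]$ returned by \textsc{Construct-Search-Path}}
\State run $\textsc{Learn-Signals}(a,b,\min(a,b),\tau)$
\EndFor
\State play the output of \textsc{Compute-Signaling} in all remaining rounds
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as}, Algorithm~\ref{alg:main} has regret
\[
R_T=O\big(m\,n^{1/3}L^{2/3}\,T^{2/3}\big).
\]
\end{theorem}

We describe the subroutines in turn. All lemmas are proved in the appendix.

\subsection{\textsc{Construct-Search-Path}}

Draw $z$ uniformly from $[1/4,1/2]^\Theta$. For $i\in\{0,1\}$, \emph{branch} $i$ of the path starts at $z$, visits the states of $\Theta_i$ in nonincreasing order of $|d|$, and halves the coordinate of each state $L$ times. Each halving is one segment, so there are $nL$ segments. We orient each segment $[a,b]$ so that it is \emph{monotone}, meaning $d(b-a)\ge0$.

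Let $\sigma_r=1$ if $r$ rejects at $z$, and $\sigma_r=-1$ otherwise. The \emph{influence} of $r$ is
\[
I_r=\max\{\ip{\nu_r}{x}:x\in[0,1]^\Theta,\ \sigma_rD_r(x)\ge0\}.
\]
It bounds the probability, given $r$, with which any scheme can reverse the action taken at $z$. This is a fractional knapsack problem, and the path follows its greedy order, which is the same for all $r$.

\begin{lemma}\label{lem:path}
Almost surely, each signal switches on at most one segment. If $r$ switches on a segment $[a,b]$ of branch $i$, then $\sigma_r=(-1)^i$ and $I_r\le8\ip{\nu_r}{\min(a,b)}+4\kappa/N$. If $r$ switches on no segment, then $I_r\le4\kappa/N$.
\end{lemma}

\subsection{\textsc{Estimate}}

For a message $x>0$ and a weight vector $w$ with $|w|\le x$, let
\[
F_w(x)=\sum_ry_r(x)\ip{q_r}{w}.
\]
A \emph{query} $\textsc{Estimate}(x,w,\tau)$ plays a scheme containing $x$ for $\lceil6L/\tau^2\rceil$ rounds. Algorithm~\ref{alg:main} uses the scheme $(x,\one-x)$. The query records $w(\theta)/x(\theta)$ when $x$ is sent and accepted, records $0$ otherwise, and returns the average. The records lie in $[-1,1]$ and have mean $F_w(x)$. By Hoeffding's inequality, the error exceeds $\tau$ with probability at most $T^{-2}$.

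\begin{definition}
$\Eest$ is the event that every completed query has error at most its accuracy parameter.
\end{definition}

At most $T$ queries are completed, so $\Pr(\Eest)\ge1-1/T$.

\subsection{\textsc{Find-Crossings}}

The procedure $\textsc{Find-Crossings}(a,b,w,\tau)$ requires $|w|\le\min(a,b)$. It identifies $t\in[0,1]$ with $a+t(b-a)$ and processes intervals recursively, starting from $[0,1]$. It estimates $F_w$ at both ends of an interval with accuracy $\tau$, reusing earlier estimates. If the two estimates differ by at most $8\tau$, the interval is \emph{discarded}. Otherwise it is output as a \emph{bracket} if its length is $\delta$, and is halved if not.

We call the brackets and discarded intervals \emph{tiles}. For a bracket $B$, let $S_B$ be the set of signals that switch on it, and let $\hat J_B$ be the estimated increment of $F_w$ over it.

\begin{lemma}\label{lem:cross}
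Suppose that $k$ signals switch on $[a,b]$. On $\Eest$, the procedure makes at most $2+18kL$ queries. Each of the $k$ signals switches on exactly one tile, and every $S_B$ is nonempty. Over a discarded tile, $F_w$ changes by at most $10\tau$ in absolute value.
\end{lemma}

\subsection{\textsc{Learn-Signals}}

The procedure $\textsc{Learn-Signals}(a,b,w,\tau)$ takes a monotone segment in $(0,1/2]^\Theta$ and a weight $0\le w\le\min(a,b)$. It first runs \textsc{Find-Crossings}. For each bracket $B=[t_B,t_B+\delta]$, let $\ell$ be the average of the estimates at its two ends.

For each state $\theta$, the procedure then bisects the translate $[a+h\one_\theta,b+h\one_\theta]$ down to parameter length $\delta$. It keeps the lower half exactly when the estimate of $F_w$ at the midpoint, with accuracy $\tau$, exceeds $\ell$. Let $l_\theta$ be the lower end of the final interval. The procedure returns $\hat J_B$ and the belief $\hat\nu_B$ proportional to the vector with entries $\big((t_B-l_\theta)/(h\,d(\theta))\big)_+$.

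Distinct hyperplanes need not be separated for this to work. It suffices that they cross all the translates in the same order.

\begin{definition}
A point $p$ \emph{clears} a vector $\zeta$ if $|\ip\zeta p|\ge2h\norm\zeta_\infty$. For $r$ with $D_r(b-a)>0$, let $\beta_r=q_rd/D_r(b-a)$. A monotone segment $[a,b]$ is \emph{regular} if $a$ and $b$ clear every $q_rd$, and $a$ clears every $\beta_r-\beta_{r'}$. The event $\Ereg$ is that every segment passed to \textsc{Learn-Signals} is regular.
\end{definition}

\begin{lemma}\label{lem:learn}
(i) Suppose that the direction of $b-a$ is fixed, and that each of $a$ and $b$ has independent coordinates with densities at most $\Gamma$. Then $[a,b]$ is regular with probability at least $1-12m^2h\Gamma$.

(ii) Suppose that $[a,b]$ is regular and that $k$ signals switch on it. On $\Eest$, the procedure makes $O(1+knL)$ queries, and $\norm{\hat\nu_B-\nu_r}_1\le\epsilon_h$ for all $B$ and all $r\in S_B$. A switching signal that belongs to no $S_B$ has $\ip{q_r}{w}\le10\tau$.
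\end{lemma}

\subsection{\textsc{Compute-Signaling}}

Here $\lambda=1/N$. For a belief $\nu$ and a sign $\sigma$, let
\[
f(\nu,\sigma,\phi)=\frac1\lambda\sum_s\Big[\big(\sigma\ip{\nu}{dx_s^\lambda}\big)_+-\big(\sigma\ip{\nu}{dx_s}\big)_+\Big].
\]
For a bracket $B$ found on branch $i$ with weight $w_B$, put $\sigma_B=(-1)^i$ and $\hat\pi_B=\hat J_B/\ip{\hat\nu_B}{w_B}$. The subroutine finds a scheme $\hat\phi$ that maximizes $\sum_B\hat\pi_Bf(\hat\nu_B,\sigma_B,\phi)$ to within $\tau$, and returns $\hat\phi^\lambda$.

\begin{lemma}\label{lem:subopt}
On $\Eest\cap\Ereg$, we have $\Delta(\hat\phi^\lambda)\le644m\tau$.
\end{lemma}

\paragraph{Remark.}
We do not claim that this step is efficient, and in fact the offline problem is APX-hard. Consider $k$ items in unlimited supply and $M$ buyers, where buyer $r$ purchases a bundle $B_r$ if its total price is at most $b_r\in(0,1]$. Choosing nonnegative item prices to maximize revenue is APX-hard \citep{G05}.

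Take equally likely states $0,\dots,k$ and $d=(1,-1,\dots,-1)$. Pay the sender $1$ for acceptance in a nonzero state, and $0$ otherwise. Give signal $r$ likelihood $b_r/M$ in state $0$, likelihood $1/M$ on $B_r$, and $0$ elsewhere. Assign the remaining likelihood to signals that reveal the state. A message with $x(0)=0$ earns nothing. Any other message earns $x(0)/(nM)$ times the revenue of the prices $x(i)/x(0)$. Optimal prices may be capped at $1$, so $nMV^*$ equals the optimal revenue.

\paragraph{Putting it together.}
We prove Theorem~\ref{thm:main}. The claim is trivial if $\tau>1$, so let $\tau\le1$. The segments are parallel to the axes, and each endpoint has independent coordinates with densities at most $4N$. By Lemma~\ref{lem:learn}(i), $\Ereg$ fails with probability at most $48nLm^2N^{-11}\le1/T$. The failure of $\Eest\cap\Ereg$ therefore adds at most $2$ to the regret.

On $\Eest\cap\Ereg$, Lemmas~\ref{lem:path} and~\ref{lem:learn} bound the number of queries by $O(mnL)$, and each takes $O(L/\tau^2)$ rounds. With Lemma~\ref{lem:subopt}, this gives $R_T=O(mnL^2/\tau^2+m\tau T)$. Substituting $\tau$ completes the proof. \hfill$\square$

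\section{Learning to Persuade in Games of Fixed Size}

Algorithm~\ref{alg:main} may lose a constant in every round of exploration. Our second algorithm explores only with nearly optimal schemes and small tilts of them. Suppose $\kappa\le T^{1/6}$, and set
\[
K=(m+2)^{2n},\qquad\gamma=N^{-4},\qquad\lambda=\tfrac12\kappa^{-1/4}T^{-1/8},\qquad\epsilon_*=\kappa^{1/4}T^{-3/8}.
\]
Then $\kappa\lambda\le1/2$. We assume $T\ge\max\{K,40\}$, since otherwise Theorem~\ref{thm:fixed} below is trivial.

The algorithm keeps a list $\mathcal N$ of learned beliefs. For $1\le j\le N$, a \emph{$j$-cell} is a nonzero cone of the form
\[
\big\{x:\ x(\theta)\ge j\gamma\ip\one x\ \ \forall\theta,\quad\sigma(\nu)\ip\nu{dx}\ge j\gamma\ip\one x\ \ \forall\nu\in\mathcal N\big\},\qquad\sigma\in\{-1,1\}^{\mathcal N}.
\]
These cones lie in the nonnegative orthant and meet only at $0$. If $|\mathcal N|\le m$, there are at most $(m+1)^n$ of them, each with at most $\binom{m+n}{n-1}$ extreme rays. Hence there are at most $K$ rays in all.

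The algorithm also keeps an accuracy $\epsilon$ and an estimate $\hat v$ of $v$, and we write $\hat V(\phi)=\sum_s\hat v(x_s)$. At the start of stage $j$, the function $\hat v$ will be linear on each $j$-cell with coefficients between $0$ and $\mu_0$, and
\begin{equation}\label{eq:inv}
|V(\phi)-\hat V(\phi)|\le\tfrac14\big(\epsilon+\Delta(\phi)\big)\quad\text{for all partial schemes with messages in $j$-cells.}
\end{equation}
We call these two properties the \emph{invariant}.

\begin{algorithm}[ht]
\caption{\textsc{Refine-and-Tilt}}\label{alg:fixed}
\begin{algorithmic}[1]
\State $\mathcal N\gets\emptyset$, $\epsilon\gets4$, $\hat v\gets0$
\For{$j=1,2,\dots$}
\State compute $\hat\phi$ and the generators by \textsc{Select-Generators}
\State \textbf{if} $\epsilon\le\epsilon_*$ \textbf{then} play $\hat\phi$ in all remaining rounds
\State $\tau\gets\epsilon/(48000\,m^2K^3)$; run \textsc{Test-Cell} on every $(j+1)$-cell
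\State add each returned belief in turn to $\mathcal N$ if its $\ell_1$ distance from $\mathcal N$ exceeds $2\epsilon_h$
\State \textbf{if} nothing was added \textbf{then} $\hat v\gets\textsc{Fit-Values}$ and $\epsilon\gets\epsilon/2$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:fixed}
Under Assumption~\ref{as}, if $\kappa\le T^{1/6}$, then Algorithm~\ref{alg:fixed} has regret
\[
R_T\le(m+2)^{O(n)}L^3\,\kappa^{1/4}T^{5/8}.
\]
\end{theorem}

The lemmas of this section hold on $\Eest\cap\Ereg$. On this event every listed belief is within $\epsilon_h$ of some $\nu_r$, and different beliefs correspond to different signals. Thus $|\mathcal N|\le m$, and there are at most $m+L<N$ stages. Also $\epsilon\ge\epsilon_*/2\ge5/T$ throughout.

\subsection{\textsc{Select-Generators}}

In stage $j$, call a partial scheme \emph{admissible} if its messages lie in $(j+1)$-cells. Splitting or merging messages within a cell preserves $\hat V$, so the optimizations below are linear programs over weights on the extreme rays.

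Let $\hat\phi$ maximize $\hat V$ among admissible schemes, and let $\hat\Delta(\phi)=\hat V(\hat\phi)-\hat V(\phi)$. On each extreme ray of each $(j+1)$-cell, find the largest message that belongs to an admissible scheme with $\hat\Delta\le\epsilon$. This message divided by $4K$ is a \emph{generator} of the cell. A \emph{base point} is a generator, or a point $e+te'$ where $e\ne e'$ are generators of one cell and $t\in[0,1]$.

\begin{lemma}\label{lem:gen}
Suppose that the invariant holds at the start of stage $j$.
\begin{enumerate}
\item[(i)] $\Delta(\hat\phi)\le\epsilon$, and all coordinates of base points lie in $[N^{-6},1/4]$.
\item[(ii)] Write each message of an admissible $\phi$ as a nonnegative combination of the generators of its cell. The sum of all the coefficients is at most $6K^2(1+\Delta(\phi)/\epsilon)$.
\item[(iii)] Let $x$ be a base point, $t\in[0,\lambda]$ and $\norm{x'-x^t}_\infty\le N^{-8}$. The sender can construct a partial scheme that contains $x'$ and has $\Delta\le3\epsilon+\kappa t$.
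\end{enumerate}
\end{lemma}

Every query of Algorithm~\ref{alg:fixed} uses the scheme from part (iii), with $t=0$ except in test (T2) below.

\subsection{\textsc{Test-Cell}}

The procedure $\textsc{Scan}(a,b,w,\tau')$ first runs $\textsc{Find-Crossings}(a,b,w,\tau')$. For each bracket, with first endpoint $p\in[a,b]$, it draws $\xi$ uniformly from $[0,N^{-10}]^\Theta$ and runs the \emph{probe}
\[
\textsc{Learn-Signals}\big(p+\xi-N^{-9}\operatorname{sgn}d,\ \ p+\xi+N^{-9}\operatorname{sgn}d,\ \ p/2,\ \ \tau'\big).
\]
It returns all the beliefs found. Its queries lie within $\ell_\infty$ distance $N^{-8}$ of $[a,b]$.

\textsc{Test-Cell} considers each ordered pair $e\ne e'$ of generators of the cell, and each pair of consecutive terms $t<t'$ of the sequence $0,N^{-6},2N^{-6},4N^{-6},\dots,1$. With $a=e+te'$ and $b=e+t'e'$, it runs
\begin{enumerate}
\item[(T1)] $\textsc{Scan}(a,b,d(b-a),\lambda\tau)$;
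\item[(T2)] $\textsc{Scan}(x,x^\lambda,gx/2,\tau)$ for $x\in\{a,b\}$;
\item[(T3)] $\textsc{Scan}(a,b,gx/2,\tau)$ for $x\in\{a,b\}$.
\end{enumerate}
The weights are valid because $a\le b\le2a$ and $x^\lambda\ge x/2$.

Test (T3) alone would miss jumps in the sender's payoff that cancel each other. The jumps in (T1) and (T2) cannot cancel. Test (T1) detects hyperplanes that cut $[a,b]$ at a large angle, and (T2) detects those that nearly contain it. The first uses many cheap rounds, and the second uses fewer but costlier ones.

\begin{lemma}\label{lem:test}
Suppose that the invariant holds at the start of stage $j$ and that no belief is added in this stage. For each $(j+1)$-cell there is a vector $0\le c\le\mu_0$ such that every nonnegative combination $x=\sum_e\alpha_ee$ of its generators satisfies
\[
|v(x)-\ip cx|\le320\,m^2K\tau\sum_e\alpha_e .
\]
\end{lemma}

\subsection{\textsc{Fit-Values}}

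For each generator $e$, one query estimates $v(e)=\ip{\mu_0u(a_0,\cdot)}{e}+F_{ge}(e)$ with accuracy $\tau$. On each $(j+1)$-cell, the new $\hat v$ is $\ip{\hat c}{\cdot}$, where $0\le\hat c\le\mu_0$ minimizes the largest deviation from these estimates over the generators of the cell.

\begin{lemma}\label{lem:fit}
The invariant holds at the start of every stage.
\end{lemma}

\paragraph{Putting it together.}
We prove Theorem~\ref{thm:fixed}. Conditionally on the past, Lemma~\ref{lem:learn}(i) applies to each probe with $\Gamma=N^{10}$. At most $T$ probes are run, so $\Ereg$ fails with probability at most $12m^2T/N^2\le1/T$. Failures again add at most $2$ to the regret.

On $\Eest\cap\Ereg$, a stage makes $O(K^2L)$ scans with $O(m^2nL)$ queries each, and at most $K$ further queries. By Lemmas~\ref{lem:gen} and~\ref{lem:fit}, a query in (T1) costs $O(\epsilon L/(\lambda\tau)^2)$, and any other query costs $O((\epsilon+\kappa\lambda)L/\tau^2)$. The stage therefore costs
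\[
K^{O(1)}L^3\Big(\frac1{\lambda^2\epsilon}+\frac{\kappa\lambda}{\epsilon^2}\Big).
\]
The values of $\epsilon$ in these stages exceed $\epsilon_*$ and form a geometric sequence, with each value used at most $m+1$ times. The final commitment costs at most $\epsilon_*T$. Each of $1/(\lambda^2\epsilon_*)$, $\kappa\lambda/\epsilon_*^2$ and $\epsilon_*T$ is $O(\kappa^{1/4}T^{5/8})$, which proves the theorem. \hfill$\square$

\section{Lower Bounds}

\begin{theorem}\label{thm:lower}
(i) For all $\kappa\ge1$ and $T\ge1$, there is a game with four equally likely states and ratio $\kappa$ in which every algorithm has regret $\Omega(\min\{T^{2/3},\kappa^{1/4}T^{5/8}\})$ against some private scheme with nine signals.

(ii) For all $T\ge32$, there is a game with $O(\log T)$ equally likely states and $\kappa=1$ in which every algorithm has regret $\Omega(T^{2/3}/\log^{4/3}T)$ against some private scheme with $O(\log T)$ signals. These instances satisfy the margin assumption of \citet{VT26} with a known $\gamma_{\min}=\Omega(\log^{-4}T)$.
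\end{theorem}

Fix $n\ge4$ and $m\ge9$, and consider games with at most $n$ states, at most $m$ signals and ratio at most $\kappa$. By part (i) and Theorems~\ref{thm:main} and~\ref{thm:fixed}, their minimax regret is
\[
\widetilde\Theta\big(\min\{T^{2/3},\ \kappa^{1/4}T^{5/8}\}\big).
\]
In part (ii), all of $n,m,\kappa,1/\mu_{\min}$ and $1/\gamma_{\min}$ are polylogarithmic in $T$. Hence no bound polynomial in these parameters has an exponent below $2/3$.

\paragraph{Proof Sketch.}
Take $\kappa=1$ in part (i). The nearly optimal posteriors form a segment. Two signals of likelihood $\omega$ have hyperplanes that cut this segment at the same hidden point, at angles $\pm\alpha$. On the segment, both accept only at that point, so finding it is worth about $\omega$ per round. Along the segment the two jumps cancel up to $\omega\alpha$, and detecting what remains takes $(\omega\alpha)^{-2}$ rounds. Stepping off the segment separates the jumps, at a total cost of $\alpha/\omega^2$. With $\alpha\approx T^{-1/8}$ and $\omega\approx T^{-3/8}$, neither method does better than giving up $\omega T\approx T^{5/8}$.

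In part (ii), a single rare signal accepts near one of exponentially many vertices of the nearly optimal region. There are too many vertices to try, so the sender must leave the region to learn. The full proof is in Appendix~\ref{app:lower}.

\section{Conclusion}

For a privately informed receiver with two actions, the optimal regret exponent is $2/3$ when the bound must be polynomial in the size of the game. It is $5/8$ when $\kappa$ and the sizes $n\ge4$ and $m\ge9$ are fixed. Neither upper bound needs a margin.

We have not determined the optimal dependence on $n$ and $m$. The cells in Theorem~\ref{thm:lower}(i) become thin as $T$ grows with $\kappa$ fixed, so faster rates may be possible when the margin is fixed as well. The tilt \eqref{eq:tilt} is specific to two actions, and the case of more actions remains open.

\appendix

\section{Proof of Lemma~\ref{lem:tilt}}

The number $y_r(x)$ is a subgradient of $t\mapsto t_+$ at $D_r(x)$. By \eqref{eq:tilt},
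\[
\lambda y_r(x)G_r(x)\le D_r(x^\lambda)_+-D_r(x)_+\le\lambda y_r(x^\lambda)G_r(x).
\]
Summing over $r$ gives $v(x)\le v_\lambda(x)\le\ip{c(x^\lambda)}{x}$. The last term is at most $v(x^\lambda)/(1-\kappa\lambda)$, because $c(x^\lambda)\ge0$ and $x^\lambda\ge(1-\kappa\lambda)x$.

Tilting is linear and increases the $\ell_\infty$ norm by a factor of at most $3/2$. Since $\sum_r\norm{q_r}_1=1$, the Lipschitz constant of $v_\lambda$ is at most $1+5/(2\lambda)\le3/\lambda$.

Finally, $\sum_sx_s^\lambda\le(1+\kappa\lambda)\one$. The last claim follows from the positive homogeneity of $v$ and from $(1-\kappa\lambda)/(1+\kappa\lambda)\ge1-2\kappa\lambda$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:path}}

Almost surely, no $D_r$ vanishes at a vertex of the path. Moving away from $z$, every $D_r$ is nondecreasing on branch $0$ and nonincreasing on branch $1$. So $r$ switches at most once, and only on the branch $i$ with $\sigma_r=(-1)^i$. By symmetry, assume $D_r(z)>0$. Fix $x\in[0,1]^\Theta$ with $D_r(x)\le0$.

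Suppose that $r$ switches on a segment $[a,b]$ that halves coordinate $\theta^*\in\Theta_1$. Let $p$ be the endpoint nearer to $z$. Then $D_r(p)>0$ and $p\le2\min(a,b)$. Since $D_r(x/4-p)\le0$,
\[
\ip{\nu_r}{x/4-p}\le\sum_\theta\nu_r(\theta)\Big(1-\frac{d(\theta)}{d(\theta^*)}\Big)\Big(\frac{x(\theta)}4-p(\theta)\Big).
\]
The term of $\theta^*$ is zero. If $\theta$ is in $\Theta_0$ or comes after $\theta^*$, the first parenthesis is nonnegative and $p(\theta)=z(\theta)\ge1/4$, so the term is nonpositive. If $\theta$ comes before $\theta^*$, the first parenthesis lies in $[-\kappa,0]$ and the second is at least $-1/N$. The sum is therefore at most $\kappa/N$, and $\ip{\nu_r}{x}\le8\ip{\nu_r}{\min(a,b)}+4\kappa/N$.

Suppose that $r$ never switches. At the end of branch $1$, the coordinates are at most $1/(2N)$ on $\Theta_1$ and at least $1/4$ on $\Theta_0$, and $D_r$ is still positive. Hence $\sum_{\Theta_0}\nu_r|d|\le2/N$. Using $D_r(x)\le0$,
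\[
\ip{\nu_r}{x}\le\kappa\ip{\nu_r}{|d|x}\le2\kappa\sum_{\theta\in\Theta_0}\nu_r(\theta)|d(\theta)|\le4\kappa/N.\tag*{$\square$}
\]

\section{Proof of Lemma~\ref{lem:cross}}

The tiles cover $[0,1]$ and have disjoint interiors. Each $y_r$ changes at most once, so a switching signal switches on exactly one tile, and any other signal on none.

Estimated increments have error at most $2\tau$. The true increment is thus at most $10\tau$ in absolute value on a discarded interval, and it is nonzero on every other processed interval. Each interval of the second kind contains a switch, so there are at most $k$ of them at each depth. Halving occurs at $\log_2(1/\delta)=18L$ depths and costs one query each time. \hfill$\square$

\section{Proof of Lemma~\ref{lem:learn}}

\paragraph{Part (i).}
Clearing is unaffected by rescaling $\zeta$, and the zero vector is always cleared. Up to scale, the vectors to be cleared are deterministic. For $\zeta\ne0$, condition on all coordinates of the point except one at which $|\zeta|$ is largest. Failure confines the remaining coordinate to an interval of length $4h$, so it has probability at most $4h\Gamma$. There are at most $2m+m^2\le3m^2$ conditions.

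\paragraph{Part (ii).}
There are at most $k$ brackets, and each needs $18nL$ further queries. Every switch is from rejection to acceptance and raises $F_w$ by $\ip{q_r}{w}\ge0$. Lemma~\ref{lem:cross} therefore gives both the query count and the last claim.

Fix $B$ and $\theta$. Since $a$ and $b$ clear every $q_rd$, translation by $h\one_\theta$ changes no action at either endpoint. A switching signal crosses $[a,b]$ at the parameter $t_r=-\ip{\beta_r}{a}$, and it crosses the translate at $t'_r=t_r-h\beta_r(\theta)$. Since $a$ clears $\beta_r-\beta_{r'}$,
\[
|(t'_r-t'_{r'})-(t_r-t_{r'})|\le\tfrac12|t_r-t_{r'}|.
\]
So the order of the crossings, including ties, is preserved. Moreover, the numbers $t'_r$ with $r\in S_B$ span an interval $[t_-,t_+]$ of length at most $3\delta/2$.

Let $F_-$ and $F_+$ be the true values of $F_w$ at the two ends of $B$. Then $F_-<\ell-3\tau$ and $F_+>\ell+3\tau$. On the translate, at a parameter below $t_-$, only signals from tiles before $B$ can have switched, so $F_w\le F_-$. At a parameter above $t_+$, all those signals and all of $S_B$ have switched, so $F_w\ge F_+$. The bisection therefore keeps its upper end at least $t_-$ and its lower end at most $t_+$. This gives $|l_\theta-t'_r|\le5\delta/2$ for every $r\in S_B$.

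We also have $|t_B-t_r|\le\delta$. Hence each entry of the unnormalized estimate is within $7\kappa\delta/(2h)$ of the corresponding entry of $\beta_r/d=q_r/D_r(b-a)$. This vector is a positive multiple of $\nu_r$ with $\ell_1$ norm at least $1$, so normalizing at most doubles the $\ell_1$ error. We obtain $\norm{\hat\nu_B-\nu_r}_1\le7n\kappa\delta/h\le\epsilon_h$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:subopt}}

Fix a scheme $\phi$, and write $f_r=f(\nu_r,\sigma_r,\phi)$ and $\hat f_B=f(\hat\nu_B,\sigma_B,\phi)$. Since $t_+=(-t)_++t$ and $\sum_sx_s=\one$,
\[
V_\lambda(\phi)=C+\sum_r\pi_rf_r,
\]
where $C$ does not depend on $\phi$. We claim that
\begin{equation}\label{eq:f}
|f_r|\le4I_r,\qquad|f(\nu,\sigma,\phi)-f(\nu',\sigma,\phi)|\le3N\norm{\nu-\nu'}_1 .
\end{equation}
The second bound follows from $\sum_s(x_s+x_s^\lambda)\le3\cdot\one$.

For the first, message $x_s$ contributes at most $\ip{\nu_r}{x_s}$ to $|f_r|$. It contributes nothing unless $\sigma_rD_r(x_s)>0$ or $\sigma_rD_r(x_s^\lambda)>0$. The sum of the messages of the first kind is feasible in the definition of $I_r$, so they contribute at most $I_r$. Let $\bar x$ be the sum of those of the second kind. Then $\frac23\bar x^\lambda$ is feasible and $\bar x\le2\bar x^\lambda$, so they contribute at most $3I_r$.

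\paragraph{Missed signals.}
Note that $\tau\ge1/T$. If $r$ belongs to no $S_B$, then Lemmas~\ref{lem:path} and~\ref{lem:learn} give
\[
|\pi_rf_r|\le4(80\tau+4\kappa/N)\le321\tau .
\]

\paragraph{Learned signals.}
Fix $B$, and put $\pi_B=\sum_{r\in S_B}\pi_r\le1$ and $\rho=\ip{\hat\nu_B}{w_B}$. The true increment over $B$ is $\sum_{r\in S_B}\pi_r\ip{\nu_r}{w_B}$, so
\[
|\hat J_B-\pi_B\rho|\le2\tau+\epsilon_h\le3\tau .
\]
As $\hat J_B>8\tau$, it follows that $\rho\ge5\tau$ and $|\hat\pi_B-\pi_B|\le3\tau/\rho$. For $r\in S_B$ we have $\sigma_r=\sigma_B$. By \eqref{eq:f} and Lemma~\ref{lem:path}, $|\hat f_B-f_r|\le3N\epsilon_h\le\tau$ and
\[
|\hat f_B|\le32(\rho+\epsilon_h)+16\kappa/N+3N\epsilon_h\le32\rho+\tau\le33\rho .
\]
Therefore $|\hat\pi_B\hat f_B-\sum_{r\in S_B}\pi_rf_r|\le100\tau$.

\paragraph{The commitment.}
The sets $S_B$ are disjoint and nonempty. So the maximized objective is within $321m\tau$ of $V_\lambda-C$ for every scheme. By Lemma~\ref{lem:tilt}, $V_\lambda(\hat\phi)\ge V^*-643m\tau$, and then $\Delta(\hat\phi^\lambda)\le643m\tau+2\kappa/N\le644m\tau$. \hfill$\square$

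\section{Proof of Lemma~\ref{lem:gen}}

\paragraph{An admissible benchmark.}
We first find an admissible scheme with $\Delta\le1/T$. Let $(x_s)$ be an optimal scheme with nonzero messages. For $\xi_s\in[N^{-2},2N^{-2}]^\Theta$, let $p_s$ be the tilt of $x_s+\norm{x_s}_1\xi_s$ with parameter $1/N$. Then $\norm{p_s}_1\le2\norm{x_s}_1$, and every coordinate of $p_s$ is at least $N^{-2}\norm{p_s}_1/4$.

The quantity $\ip{\nu_r}{dp_s}/\norm{x_s}_1$ is affine in $\xi_s$, and one of its coefficients is at least $1/(2n\kappa)$ in absolute value. For uniform $\xi_s$, its absolute value is below $4N^{-3}$ with probability at most $16n\kappa/N<1/m$. So we can choose $\xi_s$ such that $|\ip{\nu_r}{dp_s}|\ge2N^{-3}\norm{p_s}_1$ for all $r$. Each listed belief is within $N^{-5}$ of some $\nu_r$, and $(j+1)\gamma\le N^{-3}$. Hence $p_s$ lies in a $(j+1)$-cell.

Since $\sum_s\norm{x_s}_1=n$, Lemma~\ref{lem:tilt} gives
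\[
\sum_sv(p_s)\ge(1-\kappa/N)(V^*-6n/N),\qquad\sum_sp_s\le(1+\kappa/N)(1+2n/N^2)\one .
\]
Rescaling yields an admissible scheme with $\Delta\le(2\kappa+8n)/N\le1/T\le\epsilon/5$.

\paragraph{Comparing the gaps.}
By \eqref{eq:inv}, every partial scheme with messages in $j$-cells satisfies
\[
V^*-\tfrac14\epsilon-\tfrac54\Delta\le\hat V\le V^*+\tfrac14\epsilon-\tfrac34\Delta .
\]
The benchmark gives $|\hat V(\hat\phi)-V^*|\le\epsilon/2$. For all such schemes it follows that
\begin{equation}\label{eq:gaps}
\Delta\le\epsilon+\tfrac43\hat\Delta,\qquad\hat\Delta\le\tfrac12\epsilon+\tfrac54\Delta .
\end{equation}
In particular, $\Delta(\hat\phi)\le\epsilon$.

\paragraph{Parts (i) and (ii).}
Let $\phi$ be admissible. Mix $\phi$, with weight $\epsilon/(\epsilon+\hat\Delta(\phi))$, and $\hat\phi$, with the remaining weight. The mixture has $\hat\Delta\le\epsilon$. Split its messages along extreme rays and merge those on the same ray. By the definition of the generators, the total coefficient of each generator in $\phi$ is at most $4K(1+\hat\Delta(\phi)/\epsilon)$. By \eqref{eq:gaps}, this is at most $6K(1+\Delta(\phi)/\epsilon)$, which proves (ii).

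Apply the first of these bounds to the single message $e/\norm e_1$, for which $\hat\Delta\le1$. It gives $\norm e_1\ge\epsilon/(4K(1+\epsilon))\ge1/(4T^2)\ge N^{-2}$. Every coordinate of $e$ is thus at least $\gamma N^{-2}=N^{-6}$.

Now average the at most $K$ schemes that define the generators. After splitting, the average contains $4e$ for all generators $e$ at once. So every base point $x$ has coordinates at most $1/4$, which completes (i). By further splitting and merging, $x$ belongs to an admissible scheme with $\hat\Delta\le\epsilon$.

\paragraph{Part (iii).}
We use the following replacement step. Suppose that a partial scheme contains $p\le\one/2$, and that $|p'-p|\le\eta p$ with $\eta\le1$. Replace $p$ by $p'$ and multiply all other messages by $1-\eta$. The result is a partial scheme, since $(1+\eta)p+(1-\eta)(\one-p)\le\one$.

Let $x''=x'/(\one+tg/d)$. Then $\norm{x''-x}_\infty\le2N^{-8}$, and so $|x''-x|\le2N^{-2}x$. Each inequality of the $j$-cell of $x$ has slack at least $\gamma\norm x_1\ge N^{-6}$ at $x$. Hence $x''$ lies in the same $j$-cell.

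In the scheme containing $x$, replace $x$ by $x''$ with $\eta=2N^{-2}$. The coefficients of $\hat v$ are nonnegative and $\hat V\le1$, so $\hat V$ falls by at most $\eta$. By \eqref{eq:gaps}, the new scheme has $\Delta\le3\epsilon$. Next, replace $x''$ by its tilt $x'$ with $\eta=\kappa t$. By Lemma~\ref{lem:tilt}, this multiplies $V$ by at least $1-\kappa t$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:test}}

Call $r$ \emph{known} if $\nu_r$ is within $3\epsilon_h$ of $\mathcal N$. Since $3\epsilon_h<\gamma$, a known signal takes the same action at all nonzero points of a cell.

\paragraph{Step 1: what a scan certifies.}
Consider a call $\textsc{Scan}(a,b,w,\tau')$, and let $J_r=(y_r(b)-y_r(a))\ip{q_r}{w}$. Suppose that $r$ switches on a bracket with first endpoint $p$. Then
\[
|\ip{\nu_r}{d(p+\xi)}|\le\delta+N^{-10}<N^{-9}/\kappa\le N^{-9}\ip{\nu_r}{|d|},
\]
so $r$ also switches on the segment of the probe. By Lemma~\ref{lem:learn}, either the probe returns a belief within $\epsilon_h$ of $\nu_r$, or $\ip{q_r}{p/2}\le10\tau'$. In the first case $r$ is known, because no belief was added. In the second case $|J_r|\le20\tau'$. Combining this with the bound on discarded tiles gives two facts.
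\begin{enumerate}
\item[(a)] If all $J_r\ge0$, then $J_r\le20\tau'$ for every unknown $r$.
\item[(b)] If no known signal switches on $[a,b]$, then $|\sum_rJ_r|\le20m\tau'$.
\end{enumerate}

\paragraph{Step 2: one tested segment.}
Let $[a,b]$ be a segment considered by \textsc{Test-Cell}, and let $S$ be the set of signals that switch on it. All of them are unknown. Fix $x\in\{a,b\}$, and put $A_r=(2y_r(x)-1)G_r(x)$.

In (T1), $J_r=|D_r(a)|+|D_r(b)|$ for $r\in S$, and $J_r=0$ otherwise. By (a), $|D_r(x)|\le20\lambda\tau$ for $r\in S$.

In (T2), \eqref{eq:tilt} shows that $J_r=|G_r(x)|/2$ for each signal that switches on $[x,x^\lambda]$. Suppose that $A_r<-40\tau$ for some $r\in S$. Then
\[
(2y_r(x)-1)D_r(x^\lambda)=|D_r(x)|+\lambda A_r<0 .
\]
So $r$ switches on $[x,x^\lambda]$ with $J_r>20\tau$, contradicting (a). Hence $A_r\ge-40\tau$ for all $r\in S$.

By (b), test (T3) gives $\sum_{r\in S}A_r\le40m\tau$. We conclude that $|G_r(a)|,|G_r(b)|\le80m\tau$ for all $r\in S$.

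\paragraph{Step 3: one pair of generators.}
Put $\tau_1=320m\tau$. We claim that if $y_r(e)\ne y_r(e+e')$, then
\begin{equation}\label{eq:pair}
|G_r(e)|\le\tau_1,\qquad\alpha|G_r(e')|\le\tau_1\ \text{ for all $\alpha\in[0,1]$ with $y_r(e+\alpha e')=y_r(e)$.}
\end{equation}
Indeed, $r$ switches on a tested segment $[a,b]$ with $b=e+t'e'$, and every such $\alpha$ is below $t'$. Either $e=a$ and $t'e'=b-a$, or $e=2a-b$ and $t'e'=2(b-a)$. The claim follows from Step 2 and the linearity of $G_r$.

\paragraph{Step 4: the whole cell.}
Fix $r$, and order the values of the linear map $\Lambda=(D_r,G_r)$ lexicographically. Let $e_+$ and $e_-$ be generators of the cell that maximize and minimize $\Lambda$, and put $y_r^*=y_r(e_++e_-)$. Set $(e^*,e^\circ)=(e_+,e_-)$ if $y_r^*=1$, and $(e^*,e^\circ)=(e_-,e_+)$ otherwise. Then $y_r(e+e^*)=y_r^*$ for every generator $e$ of the cell.

Let $x=\sum_e\alpha_ee$ be a convex combination with $y_r(x)\ne y_r^*$. By extremality, $y_r(e^\circ)\ne y_r^*$. We show that $\alpha_e|G_r(e)|\le\tau_1$ for each $e$.
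\begin{itemize}
\item If $y_r(e)\ne y_r^*$, apply \eqref{eq:pair} to the pair $(e,e^*)$.
\item If $y_r(e)=y_r^*\ne y_r(e+e^\circ)$, apply \eqref{eq:pair} to the pair $(e,e^\circ)$.
\item If $y_r(e)=y_r^*=y_r(e+e^\circ)$, apply \eqref{eq:pair} to the pair $(e^\circ,e)$ with $\alpha=\alpha_e$. This requires $y_r(e^\circ+\alpha_ee)\ne y_r^*$. When $y_r^*=1$, it follows from
\[
\Lambda(e^\circ+\alpha_ee)\preceq(1-\alpha_e)\Lambda(e^\circ)+\alpha_e\Lambda(e)\preceq\Lambda(x)\preceq0 .
\]
When $y_r^*=0$, the inequalities are reversed and the last is strict.
\end{itemize}
Thus $|(y_r(x)-y_r^*)G_r(x)|\le K\tau_1$ for every convex combination $x$. Take $c=\mu_0u(a_0,\cdot)+g\sum_ry_r^*q_r$. Summing over $r$ and using homogeneity proves the lemma. \hfill$\square$

\section{Proof of Lemma~\ref{lem:fit}}

The invariant holds in stage $1$, because $\epsilon=4$ and $0\le V\le1$. Suppose that it holds in stage $j$. If a belief is added, each new $(j+1)$-cell lies in an old $j$-cell, while $\hat v$ and $\epsilon$ are unchanged. So the invariant persists.

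Otherwise, fix a cell and take $c$ from Lemma~\ref{lem:test}. It fits the estimates to within $321m^2K\tau$, and hence so does $\hat c$. Thus $|\ip{\hat c-c}{e}|\le642m^2K\tau$ for each generator of the cell, and
\[
|v(x)-\ip{\hat c}{x}|\le1000m^2K\tau\sum_e\alpha_e\qquad\text{for }x=\sum_e\alpha_ee .
\]
By Lemma~\ref{lem:gen}(ii), the error of the new estimate on an admissible scheme is at most
\[
6000m^2K^3\tau\,(1+\Delta/\epsilon)=\tfrac18(\epsilon+\Delta)\le\tfrac14(\epsilon/2+\Delta).\tag*{$\square$}
\]

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{A Testing Lemma}

Fix a game, and let the private scheme depend on a random parameter $c$. Let $\Delta_c$ be the corresponding gap, and let $P_c(\phi)$ be the law of one round's state, message and action.

\begin{lemma}\label{lem:testing}
Suppose that there are $\epsilon>0$, a function $\eta(\phi)\ge0$, and reference laws $P_0(\phi)$ not depending on $c$, such that every scheme $\phi$ satisfies
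\begin{enumerate}
\item[(a)] $\Delta_c(\phi)\ge\eta(\phi)-\epsilon$ for all $c$;
\item[(b)] $\Pr_c[\Delta_c(\phi)<\epsilon]\le1/8$;
\item[(c)] $\E_c\,\KL(P_0(\phi)\,\|\,P_c(\phi))\le(1+\eta(\phi)/\epsilon)/(100T)$.
\end{enumerate}
Then every algorithm has regret at least $\epsilon T/4$ for some $c$.
\end{lemma}

\begin{proof}
We bound the regret averaged over $c$, so the algorithm may be taken deterministic. Cut the transcript as soon as the chosen schemes satisfy $\sum_t\eta(\phi_t)>2\epsilon T$, before the outcome of the last one is revealed. By (c) and the chain rule, the divergence from the reference law of this transcript to its law under $c$ averages at most $3/100$. By the inequalities of Pinsker and Jensen, the total variation distance averages less than $1/4$.

Let $\mathcal A_c$ be the event that the transcript is cut, or that at least $T/2$ of its schemes have $\Delta_c\ge\epsilon$. On this event $\sum_t\Delta_c(\phi_t)\ge\epsilon T/2$, using (a) in the first case. Under the reference law, the transcript is independent of $c$. By (b) and Markov's inequality, $\mathcal A_c$ then has probability at least $3/4$. Its average probability under the true laws is therefore at least $1/2$.
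\end{proof}

In both constructions the reference changes only the probability of acceptance given the state and the message. We use the bound $\KL(\mathrm{Ber}(p_0)\,\|\,\mathrm{Ber}(p))\le(p_0-p)^2/(p(1-p))$. We write $x_i$ for the coordinates of a message, and $\sum_x$ for a sum over the messages of a scheme. The receiver's utilities are $u^R(a_1,\cdot)=d_+$ and $u^R(a_0,\cdot)=(-d)_+$. Rejection pays the sender $0$. Below, $c_0>0$ is a sufficiently small absolute constant.

\subsection{Proof of Part (i)}

\paragraph{The instance.}
The states are $1,2,3,4$, with $d=(1,1,-1/\kappa,-1)$ and $g=(0,0,1,1)$. Let
\[
\alpha=\tfrac18\min\{1,\kappa^{3/4}T^{-1/8}\},\qquad\omega=c_0\min\{T^{-1/3},\kappa^{1/4}T^{-3/8}\}.
\]
Checking the cases $\kappa\le T^{1/6}$ and $\kappa\ge T^{1/6}$ gives
\begin{equation}\label{eq:params}
\omega\le8c_0\alpha,\qquad\omega^2\alpha^2/\kappa^2\le c_0^2/T,\qquad\omega^3/\alpha\le8c_0^3/T .
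\end{equation}

For $j\in\{3,4\}$ and $(t,p)\in\{(\frac18,\frac14),(\frac14,\frac12),(\frac38,\frac14)\}$, create a signal $(j,t)$. It has likelihood $p$ in state $j$, likelihood $pt|d(j)|$ in states $1$ and $2$, and likelihood $0$ in the other state. A seventh signal takes the remaining likelihood in states $1$ and $2$, which is at least $1/2$. It always accepts.

Draw $c$ uniformly from $[1/3,2/3]$. Remove a fraction $4\omega$ of signal $(3,\frac14)$ and divide it between two \emph{rare} signals with likelihood vectors
\[
\omega\Big(\frac{1/4\pm\alpha(1-c)}\kappa,\ \frac{1/4\mp\alpha c}\kappa,\ 1,\ 0\Big).
\]

For a message $x$, put $X=x_1+x_2$, so that $\sum_xX=2$. Messages with $X=0$ are always rejected, and we omit them. For the others, let
\[
\xi=x_1/X,\qquad\rho_j=x_j/X,\qquad\ell_j=\tfrac14-\rho_j,\qquad\eta(x)=\min\{\tfrac18,\max(|\ell_3|,|\ell_4|)\}.
\]
Signal $(j,t)$ accepts exactly when $\rho_j\le t$. The rare signals accept exactly when $\ell_3\pm\alpha(\xi-c)\ge0$, respectively. Note that $\alpha|\xi-c|\le1/12$.

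\paragraph{Payoffs.}
Let $f(\rho)$ equal $\rho$ on $[0,\frac18]$, $3\rho/4$ on $(\frac18,\frac14]$, $\rho/4$ on $(\frac14,\frac38]$, and $0$ beyond. If $k_c$ of the rare signals accept, then
\[
4v(x)/X=f(\rho_3)+f(\rho_4)+\omega\rho_3\big(k_c-2\cdot1\{\ell_3\ge0\}\big)=:\tfrac38-\loss_c(x).
\]
We have $\frac3{16}-f(\rho)\ge\frac12\min\{|\rho-\frac14|,\frac18\}$. If $\ell_3\ge0$, the term with $\omega$ is nonpositive. If $\ell_3<0$, that term and $f(\rho_3)$ sum to at most $\frac3{32}+\frac\omega3\le\frac18$. In both cases $\loss_c(x)\ge\eta(x)/2$.

We also claim that
\begin{equation}\label{eq:hit}
\loss_c(x)<\omega/4\quad\Longrightarrow\quad|\xi-c|<\omega/(2\alpha).
\end{equation}
If $\ell_3<0$, the loss is at least $1/16$. If $\ell_3\ge0$ and $k_c=1$, then $\ell_3<1/12$ and the loss is at least $\frac34\ell_3+\omega(\frac14-\ell_3)\ge\omega/4$. In the remaining case $k_c=2$, and $\alpha|\xi-c|\le\eta(x)\le2\loss_c(x)$. This proves \eqref{eq:hit}.

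The sender can cover states $1$ and $2$ by two messages with $\ell_3=\ell_4=0$. The first has $X=3/2$ and $\xi=c$, and its loss is $0$. The second has $X=1/2$ and loss at most $\omega/4$. With $\epsilon=\omega/32$, this gives $V^*\ge\frac3{16}-\epsilon$, and hence
\[
\Delta_c(\phi)\ge\tfrac14\sum_xX\,\loss_c(x)-\epsilon .
\]
So (a) holds with $\eta(\phi)=\frac18\sum_xX\eta(x)$.

If $\Delta_c(\phi)<\epsilon$, then $\sum_xX\loss_c(x)<\omega/4$. The messages with loss below $\omega/4$ then have total $X$ greater than $1$. By \eqref{eq:hit}, the expectation of this total is at most $6\omega/\alpha$, which is at most $1/8$ by \eqref{eq:params}. Markov's inequality gives (b).

\paragraph{Information.}
If $|\ell_3|\ge1/8$, the two rare signals act alike. The response law then does not depend on $c$, and we use it as the reference. If $|\ell_3|<1/8$, the reference replaces the rare signals' contribution to the acceptance probability by half of their total likelihood.

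In the second case, $(3,\frac18)$ rejects and $(3,\frac38)$ accepts. In state $3$, both actions have probability at least $1/4$, and the reference differs by at most $\omega$. In states $1$ and $2$, both actions have probability at least $1/(32\kappa)$, and the reference differs by at most $\omega/\kappa$. There is no difference in state $4$. Since $x_3\le X$, the message contributes $O(\omega^2X)$ to the divergence.

A better bound holds when $\alpha|\xi-c|>\eta(x)$, which fails with probability at most $6\eta(x)/\alpha$. Then $|\ell_3|,|\ell_4|\le\eta(x)<1/8$, so exactly one rare signal accepts, and $(4,\frac18)$ rejects. The reference is now exact in state $3$. In states $1$ and $2$ it differs by at most $\omega\alpha/\kappa$, and both actions have probability at least $1/32$. The contribution is $O(\omega^2\alpha^2X/\kappa^2)$.

Summing over messages,
\[
\E_c\,\KL(P_0(\phi)\,\|\,P_c(\phi))=O\Big(\frac{\omega^2\alpha^2}{\kappa^2}+\frac{\omega^3}\alpha\cdot\frac{\eta(\phi)}\epsilon\Big).
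\]
By \eqref{eq:params}, condition (c) holds for small $c_0$. Lemma~\ref{lem:testing} gives regret at least $\omega T/128$. \hfill$\square$

\subsection{Proof of Part (ii)}

\paragraph{The instance.}
Let $k=2\lceil\log_2T\rceil$ and $\omega=c_0(kT)^{-1/3}$, so that $\omega\le1/(16k)$ for small $c_0$. The states are $0,1,\dots,k$, with $d=(1,-1,\dots,-1)$ and $g=\one$. Let $c$ be a uniformly random subset of $\{1,\dots,k\}$ of size $k/2$. There are at least $2^{k/2}\ge T$ such sets.

Messages with $x_0=0$ are always rejected, and we omit them. Write $Y=\sum_{i\ge1}x_i$. The private scheme contains the following signals.
\[
\begin{array}{llll}
\text{signal}&\text{likelihood in state }0&\text{likelihood in state }i\ge1&\text{accepts exactly when}\\\hline
A&1/2&1/k&Y\le kx_0/2\\
B_j\ (1\le j\le k)&1/(4k)&1\{i=j\}/(4k)&x_j\le x_0\\
Z&1/32&1/8&Y\le x_0/4\\
\star&\omega&4\omega\cdot1\{i\in c\}&\sum_{i\in c}x_i\le x_0/4
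\end{array}
\]
One more signal takes the remaining likelihood in state $0$, which is at least $1/8$, and always accepts. A last signal takes the remaining likelihood in the other states, which is at least $1/4$, and always rejects.

\paragraph{Payoffs.}
Call $x$ \emph{tight} if $\max_ix_i\le x_0$ and $(k/2-1/4)x_0\le Y\le kx_0/2$. Let $U(x)$ be the contribution of $A$, the $B_j$ and $Z$ to $nv(x)$. We claim that $U(x)\le\frac{11}8x_0$, and that $U(x)\le(\frac{11}8-\frac1{4k})x_0$ if $x$ is not tight.

If $A$ rejects, then so does $Z$, and $U(x)\le x_0/2$. If $Z$ accepts, then $U(x)\le(\frac9{16}+\frac38+\frac1{16})x_0=x_0$. In the remaining case, $A$ contributes $x_0/2+Y/k\le x_0$, and the $B_j$ contribute at most $(kx_0+Y)/(4k)\le\frac38x_0$. If $x$ is not tight, one of these two contributions falls short by at least $x_0/(4k)$. This proves the claim.

At a tight message, $\star$ accepts for at most one set $c$. Indeed, two such sets would cover at least $k/2+1$ states, forcing $Y\le(k/2-1)x_0+x_0/2$.

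Let $W$ be the sum of $x_0$ over the messages of $\phi$ that are not tight. Let $M_c\le1$ be its sum over the tight messages at which $\star$ accepts. Then $\E_cM_c\le1/T$. When $\star$ accepts, it contributes at most $2\omega x_0$ to $nv(x)$. The message equal to $0$ on $c$ and $1$ elsewhere has $U=11/8$ and gains $\omega$ from $\star$. The last two signals contribute the same amount to every scheme. Therefore
\[
n\Delta_c(\phi)\ge\omega+\frac W{4k}-2\omega(W+M_c)\ge\omega+\frac W{8k}-2\omega M_c .
\]
Take $\epsilon=\omega/(2n)$ and $\eta(\phi)=W/(16kn)$. Then $\Delta_c\ge\Delta_c/2\ge\eta-\epsilon$, which is (a). Also, $\Delta_c<\epsilon$ forces $M_c>1/4$. This has probability at most $4/T\le1/8$, which is (b).

\paragraph{Information.}
The reference is the same construction with $c$ replaced by $\{1,\dots,k\}$. There, $\star$ acts as $Z$ does. The response laws differ only at messages where $\star$ accepts under the true $c$, and there are two cases.

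If $Z$ accepts, the laws agree in state $0$. In the other states they differ by at most $4\omega$, both actions have probability at least $1/8$, and $Y\le x_0$.

If $Z$ rejects, the laws differ only in state $0$ and in the states $i\in c$, again by at most $4\omega$. In state $0$, both actions have probability at least $1/32$. For $i\in c$, signal $B_i$ accepts, so both actions have probability at least $1/(4k)$. These states occur together with the message with total probability at most $x_0/(4n)$.

In either case the message contributes $O(\omega^2x_0)$ to the divergence. Hence
\[
\E_c\,\KL(P_0(\phi)\,\|\,P_c(\phi))=O\big(\omega^2(1/T+W)\big)=O\big(\omega^2/T+k\omega^3\eta(\phi)/\epsilon\big),
\]
and (c) holds for small $c_0$. Lemma~\ref{lem:testing} gives regret at least $\omega T/(8n)=\Omega(T^{2/3}/k^{4/3})$.

\paragraph{The margin.}
The assumption of \citet{VT26} asks that every cell contain a posterior whose inner product with the unit normal of each hyperplane is at least $\gamma_{\min}$ in absolute value. The prior is uniform, so posteriors are proportional to messages. Normalize $x_0=1$.

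Capping the other coordinates at $k$ changes no action. Shrinking them slightly removes all ties and also changes no action. So the closure of each cell meets $[0,k]^k$ in a full-dimensional polytope. Its constraints bound sums over the singletons, over $c$, and over $\{1,\dots,k\}$ by multiples of $1/4$. This family of sets is laminar, so its incidence matrix is totally unimodular, and all vertices lie in $\frac14\mathbb Z^k$.

For each of the $k+3$ inequalities that the table imposes on the cell, and for $x_1\ge0$, choose a vertex with slack at least $1/4$. The average of these vertices has slack $\Omega(1/k)$ in all of them. The coordinates $x_0=1$ and $x_1=\Omega(1/k)$ give the slack for the last two signals. Dividing by $\norm x_1=O(k^2)$ and by the lengths $O(k)$ of the normals gives $\gamma_{\min}=\Omega(k^{-4})$. \hfill$\square$

\end{document}
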